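\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[A Short Proof of $\widetilde{O}(n^2)$-Time Ising Sampling]
{A Short Proof of $\widetilde{O}(n^2)$-Time Sampling for Zero-Field Ferromagnetic Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Feng, Guo, and Zhang that the zero-field ferromagnetic Ising model on a graph with $n$ vertices and $m$ edges can be approximately sampled in time $\widetilde O_\beta(m+n^2)$.
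  The proof does without edge strengths, Karger's cut-counting theorem, and dynamic connectivity data structures.
  Its main step is one exchange argument between two random-cluster configurations.
  The running time also improves by a factor of $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

The Ising model describes a magnet by placing two-valued spins on the vertices of a graph.
Drawing a typical spin configuration is one of the oldest problems in Monte Carlo simulation.

Fix a multigraph $G=(V,E)$ with $n$ vertices and $m$ edges, and a real number $\beta>1$.
An edge $uv$ is \emph{monochromatic} under $\sigma\in\{0,1\}^V$ if $\sigma_u=\sigma_v$, and \emph{bichromatic} otherwise.
The zero-field ferromagnetic Ising model has the \emph{Gibbs distribution}
\[
  \mu^{\mathrm{Ising}}_{\beta,G}(\sigma)\propto\beta^{\#\{\text{monochromatic edges under }\sigma\}}.
\]

Polynomial-time sampling from this distribution goes back to Jerrum and Sinclair \cite{JS93} and Randall and Wilson \cite{RW99}.
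Near-linear time is possible with a constant external field \cite{CZ23}, and at zero field up to the tree uniqueness threshold \cite{Mia26}.
For all graphs and every constant $\beta>1$, Feng, Guo, and Zhang \cite[Theorem~1]{FGZ26} recently reached error $\eps$ in the total variation distance $\TV$ in time
\begin{equation}\label{eqn:FGZ}
  O(m\log^2 n+n)+O_\beta\bigl(n^2\log^2 n\,\log^2(n/\eps)\bigr).
\end{equation}
Theirs is the only proof of this bound that we know of.
We give a simpler one, which yields slightly more.\footnote{Arithmetic operations and uniform random draws have unit cost. All running times are worst-case.}

\begin{theorem}\label{thm:main}
Fix $\beta>1$.
Given a multigraph $G$ with $n$ vertices and $m$ edges and $\eps\in(0,1/2)$, one can sample from a distribution $\nu$ with $\TV(\nu,\mu^{\mathrm{Ising}}_{\beta,G})\leq\eps$ in time
\[
  O(m+n)+O_\beta\bigl(n^2\log n\,\log^2(n/\eps)\bigr).
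\]
In particular, the running time \eqref{eqn:FGZ} is achievable.
\end{theorem}

\subsection{Algorithm Overview}

We keep the plan of \cite{FGZ26}: contract edges until $\widetilde O(n)$ remain, and then run a monotone Markov chain for the random-cluster model.
Every step is proved here from first principles, and the only graph subroutine is finding connected components.

It is convenient to replace parallel edges by weights.
A \emph{weighted graph} is a simple graph with a number $\beta_e>1$ on each edge.
Its Gibbs distribution $\mu(\sigma)$ is proportional to the product of $\beta_e$ over the monochromatic edges.
A multigraph becomes a weighted graph with the same Gibbs distribution if we delete its loops and merge parallel edges, multiplying their weights.
Until Section~\ref{sec:main}, $G=(V,E)$ is a weighted graph with $n\geq2$ vertices and $m$ edges.

The first step finds edges that are safe to contract.

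\begin{theorem}[Ising sparsification]\label{thm:sparse}
Suppose that $\beta_e\geq\beta>1$ for all $e\in E$, and let $\rho:=(\beta-1)/(\beta+1)$.
For every integer $k\geq1$, one can draw in time $O(k(n+m))$ a random set $F\subseteq E$ such that
\begin{enumerate}
  \item[(a)] $\Ex_F\bigl[\mu(\text{some edge of $F$ is bichromatic})\bigr]\leq m2^{-k}$;
  \item[(b)] $\Pr\bigl(|E\setminus F|>16kn/\rho\bigr)\leq2^{-k}$.
\end{enumerate}
\end{theorem}

In \cite{FGZ26}, such edges are located by the strength estimation algorithm of Bencz\'ur and Karger \cite{BK15}, and the error is bounded through strong components and Karger's cut-counting theorem \cite{Kar99}.
We instead take a majority vote among $2k$ random subgraphs.
Connectivity in random subgraphs was used for cut sparsification by Goel, Kapralov, and Khanna \cite{GKK10}.
The closest precedent is a contraction step of Feng, Fu, and Guo \cite{FFG26} for two-terminal reliability, which also amplifies a connection probability by a union of independent samples.
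Part~(b) is a variant of the sampling lemma of Karger, Klein, and Tarjan \cite{KKT95}.

The second step uses the random-cluster model of Fortuin and Kasteleyn \cite{FK72}.
A configuration is a set $A\subseteq E$ of \emph{open} edges, the others being \emph{closed}.
Its probability is
\[
  \pi(A)\propto2^{\kappa(A)}\prod_{e\in A}(\beta_e-1),
\]
where $\kappa(A)$ counts the components of $(V,A)$.
We abbreviate $A\setminus\{e\}$ to $A-e$.
For $e\in A$,
\begin{equation}\label{eqn:ratio}
  \frac{\pi(A)}{\pi(A-e)}=
  \begin{cases}
    \beta_e-1 & \text{if the ends of $e$ are connected in $A-e$},\\
    (\beta_e-1)/2 & \text{otherwise}.
  \end{cases}
\end{equation}

\begin{proposition}[Edwards--Sokal coupling \cite{ES88}]\label{prop:ES}
If $X\sim\pi$ and each component of $(V,X)$ receives an independent fair spin, then the spins have law $\mu$.
\end{proposition}

\begin{proof}
Give $(\sigma,A)$ the weight $\prod_{e\in A}(\beta_e-1)$ if all edges of $A$ are monochromatic under $\sigma$, and weight $0$ otherwise.
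After normalization the marginals are $\mu$ and $\pi$.
Given $A$, the configuration $\sigma$ is uniform among those that are constant on each component.
\end{proof}

To sample from $\pi$ we run the \emph{single-bond dynamics}, studied by Ullrich \cite{Ull14}.
Put $p_e:=1-1/\beta_e$ and
\[
  \theta_e(A):=
  \begin{cases}
    p_e & \text{if the ends of $e$ are connected in $A$ (possibly by $e$ itself)},\\
    p_e/2 & \text{otherwise}.
  \end{cases}
\]
The \emph{update} $(e,r)\in E\times[0,1]$ replaces $A$ by $A\cup\{e\}$ if $r\leq\theta_e(A)$, and by $A-e$ otherwise.
Each step of the chain applies an independent uniformly random update.
We write $P$ for the transition matrix.

\begin{theorem}[Mixing of the single-bond dynamics]\label{thm:mixing}
For every weighted graph with $m\geq1$ and every integer $t\geq0$,
\[
  \TV\bigl(P^t(E,\cdot),\pi\bigr)\leq m\exp\left(-\frac{t}{4nm}\right).
\]
\end{theorem}

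Polynomial mixing of random-cluster dynamics was first proved by Guo and Jerrum \cite{GJ18}.
The order $nm\log m$ is due to \cite{FGZ26}, for the heat-bath dynamics with equal weights.
We take two ideas from that paper.
One is the reduction of mixing to a \emph{monotone edge-count Poincar\'e inequality}.
The other is to handle an edge $e$ by unwinding, in the manner of \cite{JS93}, just one cycle through $e$, beginning at $e$.

The simplification is that we never leave the random-cluster model.
The proof in \cite{FGZ26} splits a covariance into an even-subgraph term and a lift term.
It bounds the first by a separate inequality on the worm state space, carries the resulting gradients back through a lifting kernel, and bounds the second by another argument.
We record the even subgraph only as a set of marks on the open edges, and exchange edges between two configurations together with their marks.
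The split, the kernel, and the transfer of gradients then disappear.
What was the lift term is just the case of an exchange on one edge.

Finally, the updates can be drawn in advance, so no dynamic connectivity structure is needed.
A halving recursion applies them in time $O(\log n)$ each.
Section~\ref{sec:main} describes it and assembles the sampler.

\section{Ising Sparsification by Majority Vote}\label{sec:sparse}

A \emph{$\delta$-percolation} is a random subset of $E$ containing each edge independently with probability $\delta$.
Let $X\sim\pi$.
By \eqref{eqn:ratio}, whatever the states of the other edges are,
\begin{equation}\label{eqn:closed}
  \Pr(e\notin X\mid X-e)\leq\frac{2}{\beta_e+1}.
\end{equation}
If all weights are at least $\beta$, this is at most $1-\rho$.
Revealing the edges one at a time then couples $X$ with a $\rho$-percolation contained in $X$.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
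Let $\delta:=\rho/(4k)$, and draw independent $\delta$-percolations $H_1,\ldots,H_{2k}$.
Let $F$ consist of the edges of $G$ whose ends are connected in at least $k$ of them.
This takes time $O(k(n+m))$.

For (a), fix an edge $uv$, and let $q$ be the probability that a $\delta$-percolation connects $u$ and $v$.
Then $\Pr(uv\in F)\leq\binom{2k}{k}q^k\leq(4q)^k$.
The union of $4k$ independent $\delta$-percolations is a percolation with parameter at most $\rho$, so it can be coupled to lie inside $X$.
Proposition~\ref{prop:ES} therefore gives $\mu(\sigma_u\neq\sigma_v)\leq(1-q)^{4k}$.
Since $x\exp(-x)\leq1/2$ for all $x$,
\[
  \Pr(uv\in F)\,\mu(\sigma_u\neq\sigma_v)\leq\bigl(4q\exp(-4q)\bigr)^k\leq2^{-k}.
\]
Summing over the edges proves (a).

For (b), say that $H_i$ \emph{separates} an edge of $G$ if its ends lie in different components of $(V,H_i)$.
A random two-colouring of these components cuts each separated edge with probability $1/2$.
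Hence $G$ has a cut $K_i$ that is disjoint from $H_i$ and contains at least half of the edges separated by $H_i$.
Each edge outside $F$ is separated more than $k$ times.
So if $|E\setminus F|>16kn/\rho=4n/\delta$, then $\sum_i|K_i|\geq2kn/\delta$.
A fixed sequence of $2k$ cuts of such total size satisfies $K_i\cap H_i=\emptyset$ for all $i$ with probability at most $(1-\delta)^{2kn/\delta}\leq\exp(-2kn)$.
There are at most $2^{2kn}$ sequences of cuts, and $2^{2kn}\exp(-2kn)\leq2^{-k}$ because $n\geq2$.
\end{proof}

\section{Preliminaries on the single-bond dynamics}\label{sec:prelim}

We need two properties of the chain.
First, it is reversible with respect to $\pi$.
Indeed, for $e\in A$,
\begin{equation}\label{eqn:rates}
  P(A,A-e)=\frac{1}{m\beta_e},\qquad P(A-e,A)=\frac{\theta_e(A-e)}{m},
\end{equation}
and $\beta_e\theta_e(A-e)=\pi(A)/\pi(A-e)$ by \eqref{eqn:ratio}.

Second, it is monotone.
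Call $f:2^E\to\mathbb R$ \emph{increasing} if $f(A)\leq f(A')$ whenever $A\subseteq A'$.
Each $\theta_e$ is increasing, so applying the same update to $A\subseteq A'$ preserves the inclusion.

\section{Mixing of random-cluster single-bond dynamics}\label{sec:mixing}

\subsection{Mixing from the All-Open Configuration}

Theorem~\ref{thm:mixing} rests on the following form of the inequality in \cite{FGZ26}, which we prove in Section~\ref{subsec:proof}.

\begin{lemma}[Monotone edge-count Poincar\'e inequality]\label{lem:Poincare}
If $X\sim\pi$ and $f:2^E\to\mathbb R$ is increasing, then
\[
  \Cov(f(X),|X|)\leq4n\sum_{a\in E}\frac{1}{\beta_a}\,\Ex\bigl[f(X)-f(X-a)\bigr].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Drive two chains by the same updates, one from $X_0=E$ and one from $Y_0\sim\pi$.
Then $Y_t\subseteq X_t$ and $Y_t\sim\pi$, so
\[
  \TV\bigl(P^t(E,\cdot),\pi\bigr)\leq\Pr(X_t\neq Y_t)\leq\Ex|X_t|-\Ex|Y_t|=:\Delta_t.
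\]
Let $h_t(A):=P^t(E,A)/\pi(A)$, so that $\Delta_t=\Cov(h_t(X),|X|)$ for $X\sim\pi$.
Reversibility gives $h_t(A)=P^t(A,E)/\pi(E)$, which is increasing in $A$ by monotonicity.
Now $\Delta_t-\Delta_{t+1}$ is the probability that the next step removes an edge from $X_t$, minus the probability that it adds one.
By reversibility, \eqref{eqn:rates}, and Lemma~\ref{lem:Poincare},
\begin{align*}
  \Delta_t-\Delta_{t+1}
  &=\sum_{a\in E}\sum_{A\ni a}\pi(A)P(A,A-a)\bigl(h_t(A)-h_t(A-a)\bigr)\\
  &=\frac1m\sum_{a\in E}\frac1{\beta_a}\,\Ex\bigl[h_t(X)-h_t(X-a)\bigr]
  \geq\frac{\Delta_t}{4nm}.
\end{align*}
Since $\Delta_0\leq m$, we get $\Delta_t\leq m(1-1/(4nm))^t\leq m\exp(-t/(4nm))$.
\end{proof}

\subsection{Marked Configurations}

For $I\subseteq E$, write $\partial I$ for the set of odd-degree vertices of $(V,I)$, and write $\oplus$ for symmetric difference.
On the subsets of a fixed $A\subseteq E$, the map $\partial$ is linear over $\mathbb F_2$.
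Its kernel is the cycle space of $(V,A)$, of size $2^{|A|-n+\kappa(A)}$.
Dividing $\pi$ by this number leaves a product over edges:
\[
  w(A):=\frac{\pi(A)}{2^{|A|-n+\kappa(A)}}\propto\prod_{e\in A}\frac{\beta_e-1}{2}.
\]
Every nonempty fibre of $\partial$ is a coset of the kernel.
Hence, for all $B\subseteq V$,
\begin{equation}\label{eqn:fibre}
  w(A)\cdot\#\{I\subseteq A:\partial I=B\}\leq\pi(A),\qquad\text{with equality if }B=\emptyset.
\end{equation}
We regard $I\subseteq A$ as a set of \emph{marked} open edges.
This representation underlies the coupling of Grimmett and Janson \cite{GJ09}; see also \cite{GJ18,FGW23}.

We work with two marked configurations at once.
Let $\Omega_B$ be the set of quadruples $\omega=(X,I,Y,J)$ with $I\subseteq X\subseteq E$, $J\subseteq Y\subseteq E$, and $\partial I=\partial J=B$.
Give $\omega$ the weight $W(\omega):=w(X)w(Y)$.
By \eqref{eqn:fibre}, $W$ is a probability distribution on $\Omega_\emptyset$, under which $X$ and $Y$ are independent with law $\pi$.
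Also by \eqref{eqn:fibre}, every function $g\geq0$ that depends only on $(X,Y)$ satisfies
\begin{equation}\label{eqn:dominate}
  \sum_{\omega\in\Omega_B}W(\omega)g(\omega)\leq\sum_{\omega\in\Omega_\emptyset}W(\omega)g(\omega)\qquad\text{for all }B\subseteq V.
\end{equation}

For $S\subseteq E$, let $\omega^S$ be the result of \emph{exchanging} the two marked configurations on $S$.
That is, $X$ becomes $(X\setminus S)\cup(Y\cap S)$, $Y$ becomes $(Y\setminus S)\cup(X\cap S)$, and likewise for $I$ and $J$.
An exchange preserves $W$, because $w$ is a product over edges.
It also preserves $D:=I\oplus J$, and it turns $I$ and $J$ into $I\oplus(S\cap D)$ and $J\oplus(S\cap D)$.

\subsection{Proof of the Poincar\'e inequality}\label{subsec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:Poincare}]
Expectations are over $\omega\in\Omega_\emptyset$ with law $W$, and we write $f(\omega):=f(X)$.

For each $D\subseteq E$ with $\partial D=\emptyset$, fix a partition of $E$ into \emph{blocks} as follows.
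Decompose $D$ into simple cycles, and direct each of them cyclically.
Make each edge outside $D$ a block by itself, directed arbitrarily.
Given $\omega$, let $C_e$ be the block containing $e$ in the partition for $D=I\oplus J$.

The set $C_e$ depends only on $D$, and $\partial(C_e\cap D)=\emptyset$.
So $\omega\mapsto\omega^{C_e}$ is a weight-preserving involution of $\Omega_\emptyset$.
It interchanges the events $e\in X\setminus Y$ and $e\in Y\setminus X$.
As $Y$ is an independent copy of $X$,
\begin{align}
  \Cov\bigl(f(X),\one\{e\in X\}\bigr)
  &=\Ex\bigl[f(\omega)\bigl(\one\{e\in X\setminus Y\}-\one\{e\in Y\setminus X\}\bigr)\bigr]\notag\\
  &=\Ex\bigl[\bigl(f(\omega)-f(\omega^{C_e})\bigr)\one\{e\in X\setminus Y\}\bigr].\label{eqn:switch}
\end{align}

Since $f$ is increasing, an exchange on a single edge $a$ lowers $f$ by at most
\[
  g_a(\omega):=\bigl(f(X)-f(X-a)\bigr)\one\{a\notin Y\}\geq0.
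\]
This holds for every quadruple, in $\Omega_\emptyset$ or not.
Exchange the edges of $C_e$ one at a time in their cyclic order, beginning with $e$.
For $a\in C_e$, let $[e,a)$ be the set of edges exchanged before $a$.
Telescoping gives $f(\omega)-f(\omega^{C_e})\leq\sum_{a\in C_e}g_a(\omega^{[e,a)})$.
The right side is nonnegative, so we may substitute it into \eqref{eqn:switch} and drop the indicator.
Summing over $e$ gives
\begin{equation}\label{eqn:telescope}
  \Cov(f(X),|X|)\leq\sum_{a\in E}\;\sum_{\omega\in\Omega_\emptyset}\;\sum_{e\in C_a}W(\omega)\,g_a\bigl(\omega^{[e,a)}\bigr).
\end{equation}

Fix $a$, and consider the weight-preserving map $(\omega,e)\mapsto\omega':=\omega^{[e,a)}$, where $\omega\in\Omega_\emptyset$ and $e\in C_a$.
The set $[e,a)$ is a path in $D$, possibly empty, from $\tail(e)$ to $\tail(a)$.
Therefore
\[
  \omega'\in\Omega_B,\qquad\text{where }B=\{\tail(e)\}\oplus\{\tail(a)\}.
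\]
At most $2n$ sets $B$ arise, as there are $n$ choices for $\tail(e)$ and two for $\tail(a)$.
Moreover, the map is injective.
From $\omega'$ we read off $D$, and hence the directed block $C_a$.
Then $B$ gives $\tail(e)$, which identifies $e$ within the block, and $\omega=(\omega')^{[e,a)}$.
By \eqref{eqn:dominate}, the contribution of $a$ to \eqref{eqn:telescope} is thus at most
\[
  2n\,\Ex[g_a]=2n\Pr(a\notin Y)\,\Ex\bigl[f(X)-f(X-a)\bigr].
\]
Finally, $\Pr(a\notin Y)\leq2/\beta_a$ by \eqref{eqn:closed}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to run the chain quickly.
We use the contract-and-delete recursion familiar from Eppstein's offline algorithm for minimum spanning trees \cite{Epp94}.
Updates make sense on any multigraph, the ends of a loop being always connected.

\begin{lemma}\label{lem:simulate}
Given a configuration on a multigraph with $n$ vertices and $m$ edges, a list of $\ell\geq1$ updates can be applied in order in total time $O(n+m+\ell\log\ell)$.
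\end{lemma}

\begin{proof}
If $\ell=1$, one graph search suffices.
Otherwise, note that edges absent from the list never change state.
Delete those that are closed and contract those that are open.
Keep every listed edge, even if it becomes a loop or a parallel edge, and discard isolated vertices.
This costs $O(n+m+\ell)$ and changes the answer to no connectivity test made by the updates.
It leaves at most $\ell$ edges and $2\ell$ vertices.

On the reduced graph, recursively apply the first half of the list and then the second half.
Copy the final states of the listed edges back.
Every call below the top one receives a graph of size linear in the length of its own list.
So each of the $O(\log\ell)$ lower levels costs $O(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=1$, output a fair spin.
Otherwise let $k:=\lceil\log_2(3n^2/\eps)\rceil$ and $\rho:=(\beta-1)/(\beta+1)$, and proceed as follows.
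\begin{enumerate}
  \item Delete loops and merge parallel edges.
  This gives a weighted graph $(V,E_0)$ with $|E_0|\leq n^2$, all weights at least $\beta$, and Gibbs distribution $\mu=\mu^{\mathrm{Ising}}_{\beta,G}$.
  \item Draw $F\subseteq E_0$ by Theorem~\ref{thm:sparse}.
  If $|E_0\setminus F|>16kn/\rho$, output the all-zero configuration and stop.
  \item Contract $F$, delete loops, and merge parallel edges.
  This gives a weighted graph $G'$ with at most $n$ vertices and $m'\leq\min\{n^2,16kn/\rho\}$ edges.
  \item Run $T:=4nm'k$ steps of the single-bond dynamics on $G'$, starting with all edges open.
  \item Give each open component an independent fair spin, and give each vertex of $V$ the spin of its image in $G'$.
\end{enumerate}

To bound the error, fix a set $F$ that passes the test in step~2.
Let $\mathcal M_F$ be the event that all edges of $F$ are monochromatic.
Spin configurations of $G'$ correspond bijectively to those in $\mathcal M_F$, and their weights agree up to the constant factor from the deleted loops.
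So the Gibbs distribution of $G'$ corresponds to $\mu(\,\cdot\mid\mathcal M_F)$, which is at distance $1-\mu(\mathcal M_F)$ from $\mu$.
By Theorem~\ref{thm:mixing} and Proposition~\ref{prop:ES}, the law of the output is within $m'\exp(-k)\leq n^22^{-k}$ of $\mu(\,\cdot\mid\mathcal M_F)$; if $m'=0$, the two are equal.
Averaging over $F$ and using both parts of Theorem~\ref{thm:sparse},
\[
  \TV(\nu,\mu)\leq2^{-k}+\Ex_F\bigl[1-\mu(\mathcal M_F)\bigr]+n^22^{-k}\leq3n^22^{-k}\leq\eps.
\]

For the running time, merge parallel edges in an $n\times n$ table.
Then steps 1, 2, 3, and 5 together cost $O(m+kn^2)$.
In step~4 we have $T\leq64n^2k^2/\rho$.
Draw the updates in $\lceil T/n^2\rceil$ batches of length at most $n^2$, and apply each batch in time $O(n^2\log n)$ by Lemma~\ref{lem:simulate}.
The total is $O(m+\rho^{-1}n^2k^2\log n)$, and $k=O(\log(n/\eps))$.
\end{proof}

\section{Concluding remarks}

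Theorem~\ref{thm:main} contains the main theorem of \cite{FGZ26}, but our intermediate statements are tailored to it and differ from theirs.
Their sparsifier has no failure probability, whereas ours charges its failures to the sampling error.
Their mixing bound covers every initial state of the heat-bath dynamics.
Ours allows arbitrary edge weights, but treats only the chain and the initial state that the sampler uses.

The factor $n$ in Lemma~\ref{lem:Poincare} has a single source: we apply \eqref{eqn:dominate} once for each vertex at which an exchanged path may begin.
Any saving in this sum would give a faster sampler with no change to the rest of the argument.

\end{document}
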